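\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\est}{\widehat{\boldsymbol{\nu}}^N}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Ham}{Ham}

\title[Minimax estimation in adapted Wasserstein distance]{Adaptive minimax estimation of processes in adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

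\begin{document}

\begin{abstract}
Backhoff, Bartl, Beiglb\"ock and Wiesel constructed an estimator for the law of a process on $([0,1]^d)^T$ that is consistent in adapted Wasserstein distance, and bounded its error for Lipschitz transition kernels. We determine the minimax rate for $\alpha$-H\"older kernels, up to constants, for every $d$, $T$ and $\alpha\in(0,1]$. For $\alpha=1$ this improves their bound in dimension two and shows that it is optimal in all other dimensions. For $\alpha<1$ the hardest kernel need not be the last one, and the exponent of the rate decays geometrically in $T$.

A single finitely supported estimator attains all of these rates without knowing $\alpha$ or the H\"older constant. It also satisfies a subgaussian deviation inequality and is strongly consistent for every process.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q:=[0,1]^d$ and let $\W$ be the first order Wasserstein distance on $\Prob(Q)$. How fast an element of $\Prob(Q)$ can be learned in $\W$ from independent observations is well understood. For the law of a stochastic process, $\W$ is too weak, since it does not see at which time information is revealed. The adapted Wasserstein distance does, and it controls the values of multistage optimization problems \cite{PP12}. In this distance the empirical measure is in general inconsistent \cite{PP16}.

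Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW} restored consistency by rounding the observations to a grid. For Lipschitz kernels they proved that the resulting \emph{adapted empirical measure} has expected error at most a constant times
\begin{equation}\label{eq:old}
N^{-\frac1{T+1}}\ \ (d=1),\qquad N^{-\frac1{2T}}\log(N+1)\ \ (d=2),\qquad N^{-\frac1{dT}}\ \ (d\ge3).
\end{equation}
We find the best rate that any estimator can achieve, under this assumption and under the weaker assumption of H\"older continuity.

\subsection{Causality and the adapted Wasserstein distance}

Fix $d\ge1$ and $T\ge2$. On $Q^t$ we use the norm $|x|:=\sum_{j\le t}|x_j|$. For $X\sim\mu\in\Prob(Q^T)$, $0\le t\le T-1$ and $x\in Q^t$, the \emph{kernel} $\mu_x$ is the law of $X_{t+1}$ given $X_{1:t}:=(X_1,\dots,X_t)=x$. Here $Q^0$ is a single point, at which the kernel is the law of $X_1$.

A coupling $(X,Y)$ of $\mu$ and $\nu$ is \emph{bi-causal} if, for every $t<T$ and given $(X_{1:t},Y_{1:t})$, the variables $X_{t+1}$ and $Y_{t+1}$ have laws $\mu_{X_{1:t}}$ and $\nu_{Y_{1:t}}$; see \cite[Proposition 5.1]{BBLZ}. The \emph{adapted Wasserstein distance} is the metric
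\[\AW(\mu,\nu):=\inf\big\{E|X-Y| : (X,Y)\text{ is a bi-causal coupling of }\mu\text{ and }\nu\big\}.\]

\subsection{Main results}

Let $X^1,X^2,\dots$ be i.i.d.\ with law $\mu$, and let $N\ge3$. For $a\in[0,1]$ put
\[
r_a(N):=\begin{cases}
N^{-a/(2a+T-1)}&\text{if }d=1,\\
(\log N/N)^{a/(2a+2(T-1))}&\text{if }d=2,\\
N^{-a/(d(a+T-1))}&\text{if }d\ge3,
\end{cases}
\]
and
\begin{equation}\label{eq:rate}
\rate_a(N):=\max\Big\{r_a(N),\ \max_{1\le t\le T-1}N^{-\frac{a^{T-t}}{d(t+a)}}\Big\}.
\end{equation}

Our estimator is, roughly, the most regular law that fits the data at all resolutions. Call $1,\frac12,\frac14,\dots$ \emph{dyadic}. For dyadic $h$ let $\Phi_t^h$ be the partition of $Q^t$ into $h^{-dt}$ dyadic cubes of side $h$. For $G\subset Q^t$ and $Y\sim\nu$, write $\nu(G):=P[Y_{1:t}\in G]$ and let $\nu_G$ be the law of $Y_{t+1}$ given $Y_{1:t}\in G$. For a signed measure $\sigma$ on $Q$ and $s\in(0,1]$ let
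\[\|\sigma\|_s:=\sup\Big\{\int f\,d\sigma:\Lip(f)\le1,\ |f|\le s\Big\}.\]
Regularity and fit are measured by
\begin{align*}
\osc_{t,h}(\nu)&:=\sum_{G\in\Phi_t^h}\int_G\W(\nu_y,\nu_G)\,\nu(dy),\\
\Delta_{t,h,s}(\mu,\nu)&:=\sum_{G\in\Phi_t^h}\|\mu(G)\mu_G-\nu(G)\nu_G\|_s .
\end{align*}
By Lemma \ref{lem:noise} below, sampling noise contributes at most $C_0R_s(Nh^{dt})$ to $\Delta_{t,h,s}$ on average. Here $C_0$ depends only on $d$, and
\[
R_s(n):=\begin{cases}
(s/n)^{1/2}&\text{if }d=1,\\
(\log(e+s^2n)/n)^{1/2}&\text{if }d=2,\\
n^{-1/d}&\text{if }d\ge3.
\end{cases}
\]

\begin{definition}[Multiscale estimator]\label{def:est}
Let $h_0$ be the largest dyadic number not exceeding $1/N$. Let $\varphi$ round each coordinate of a path to the center of its cube in $\Phi_1^{h_0}$, and let $\bar\mu^N:=\frac1N\sum_{n\le N}\delta_{\varphi(X^n)}$. Let $I_N$ be the set of triples $(t,h,s)$ with $0\le t\le T-1$ and $h,s\in[h_0,1]$ dyadic. For $\nu\in\Prob(Q^T)$ set
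\[\lambda(\nu):=\max_{(t,h,s)\in I_N}\frac1s\Big(\Delta_{t,h,s}(\nu,\bar\mu^N)-C_0R_s(Nh^{dt})\Big)_+ .\]
Let $a(\nu)$ be the largest $a\in[0,1]$ such that
\[\osc_{t,h}(\nu)\le\sqrt d\,h^a\quad\text{for all }t\text{ and all dyadic }h\in[h_0,N^{-1/(2dT)}].\]
Finally put $\pen(a):=\min\{\rate_a(N),(1+a\log N)^{-1}\}$. The estimator $\est$ is a law on the finite set $\varphi(Q^T)$ that minimizes
\[\lambda(\nu)+\pen(a(\nu))\]
among such laws up to an error $1/N$, chosen as a function of $\bar\mu^N$.
\end{definition}

The value $a=0$ is always admissible, because $\W\le\sqrt d$. Since $\bar\mu^N$ takes finitely many values, $\est$ is measurable. The construction uses only $d$, $T$ and the data.

\begin{theorem}[Almost sure convergence]\label{thm:as}
For every $\mu\in\Prob(Q^T)$ we have $\AW(\mu,\est)\to0$ almost surely.
\end{theorem}

Rates require some regularity. Let $\alpha\in(0,1]$ and $L>0$.

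\begin{assumption}[H\"older kernels]\label{ass}
Some version of the kernels of $\mu$ satisfies
\[\W(\mu_x,\mu_y)\le L|x-y|^\alpha\quad\text{for all }x,y\in Q^t\text{ and }1\le t\le T-1.\]
The set of such $\mu$ is denoted by $\mathcal H(\alpha,L)$.
\end{assumption}

The case $\alpha=1$ is the assumption of \cite{BBBW}. In the next three theorems, $c,C>0$ depend only on $d,T,\alpha,L$, and $N\ge3$ is arbitrary.

\begin{theorem}[Average rate]\label{thm:upper}
Every $\mu\in\mathcal H(\alpha,L)$ satisfies
\[E\big[\AW(\mu,\est)\big]\le C\rate_\alpha(N).\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Every estimator $\nu^N$ based on $X^1,\dots,X^N$ satisfies
\[\sup_{\mu\in\mathcal H(\alpha,L)}E\big[\AW(\mu,\nu^N)\big]\ge c\rate_\alpha(N).\]
\end{theorem}

\begin{theorem}[Deviation]\label{thm:dev}
For every $\mu\in\mathcal H(\alpha,L)$ and $\varepsilon>0$,
\[P\big[\AW(\mu,\est)\ge C\rate_\alpha(N)+\varepsilon\big]\le\exp(-cN\varepsilon^2).\]
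\end{theorem}

\begin{remark}\label{rem:compare}\hfill
\begin{enumerate}[(a)]
\item We have $\rate_1=r_1$. So for $d=2$ the factor $\log(N+1)$ in \eqref{eq:old} improves to $(\log N)^{1/(2T)}$, and no further. For $d\ne2$ the rates \eqref{eq:old} are minimax. This includes $d=1$, where optimality was left open in \cite{BBBW}.
\item The term $r_\alpha$ is the price of learning the last kernel. The other terms arise because an error of size $\delta$ can grow to $\delta^\alpha$ in each remaining period. For $T=3$ and $d\ge2$ the term $t=1$ dominates $r_\alpha$ exactly when $\alpha<(\sqrt5-1)/2$. For every $\alpha<1$ the exponent of the rate is at most $\alpha^{T-1}/d$, whereas for $\alpha=1$ it is of order $1/(dT)$.
\item Definition \ref{def:est} is a finite-dimensional minimization for which we claim no efficient algorithm. If $\alpha=1$ is known, the adapted empirical measure with a different mesh is already optimal; see Section \ref{sec:markov}.
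\end{enumerate}
\end{remark}

\subsection{Connection with existing literature}

\subsubsection{Estimation in adapted Wasserstein distance}
The results of \cite{BBBW} were extended to unbounded state spaces by Acciaio and Hou \cite{AH} and to mixing observations by Mirmominov and Wiesel \cite{MW}. Hou \cite{Hou} studies smoothed empirical measures. Faster rates hold for smooth densities \cite{AHP} and for a smoothed version of the distance \cite{LPW}. Blanchet, Larsson, Park and Wiesel \cite{BLPW} bound $\AW$ by powers of $\W$ under H\"older conditions on the kernels. Bartl and Eckstein \cite{BE} treat graphical models with Lipschitz kernels in the distance $\W$ and ask whether their rate is sharp. Remark \ref{rem:BE} answers this for chains with $d\ge3$. We are not aware of an earlier determination of the minimax rate in $\AW$ over $\mathcal H(\alpha,L)$.

\subsubsection{Estimation of a single kernel}
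The closest recent work is by Park, Moon and Kim \cite{PMK}. They show that $r_\alpha(N)$, including the logarithm for $d=2$, is the minimax rate for one $\alpha$-H\"older conditional law under integrated Wasserstein loss. Their estimator uses $\alpha$. The term $r_\alpha$ is therefore theirs, and for $\alpha=1$ our rate is the one suggested by combining \cite{PMK} with \cite[Lemma 3.1]{BBBW}. The main new contributions here are the rates for $\alpha<1$ and the adaptive estimator.

For $\alpha<1$ neither bound follows from the one-step theory.
\begin{itemize}
\item Propagating optimal one-step errors through time gives an upper bound that is too large. For $d=1$, $T=3$, $\alpha=1/2$ it gives $N^{-1/8}$, while the true rate is $N^{-1/6}$. We close this gap by using a different mesh for the past at each spatial scale $s$.
\item In the lower bound, $\AW$ may cheaply match different pasts with each other, which destroys the usual hypercube constructions. We prevent this by writing the past into the kernel with an error-correcting code.
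\end{itemize}

\subsubsection{Borrowed tools}
Lemma \ref{lem:prop} is a H\"older version of \cite[Lemma 3.1]{BBBW}, and $\osc$ is a relative of Eder's modulus of continuity \cite{Eder}. Selecting a regular candidate under multiscale constraints is a known route to adaptation; see \cite{Lepski,GLM}. Lemma \ref{lem:noise} follows the Fourier method of Bobkov and Ledoux \cite{BL}. Lemma \ref{lem:assouad} is a form of Assouad's lemma \cite{Tsy}. The use of Lipschitz truncation in Lemma \ref{lem:trunc} is taken from the matching problem \cite{AST}.

\subsection{Organization of the paper}
Section \ref{sec:not} collects notation and elementary estimates. Sections \ref{sec:upper}, \ref{sec:as} and \ref{sec:lower} prove the upper bounds, consistency and the lower bound, in this order. Section \ref{sec:markov} treats Markov processes. Two analytic lemmas are deferred to Section \ref{sec:aux}.

\section{Notation and preparations}\label{sec:not}

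Constants $c,C>0$ depend only on $d,T,\alpha,L$ and may change between lines. We write $A\asymp B$ if $cB\le A\le CB$. Sums over $s$ run over dyadic numbers. If $\mu(G)=0$ we set $\mu_G:=\mu_x$ for some $x\in G$. The definition of $\Delta$ makes sense for any finite Borel partition $\G$ of $Q^t$ in place of $\Phi^h_t$, and we then write $\Delta_{\G,s}$. It satisfies the triangle inequality.

Each term in \eqref{eq:rate} has the form $B^{-g(a)}$, with $1<B\le N$ and $g$ nondecreasing and Lipschitz. Hence $\rate_a(N)$ and $\pen(a)$ are nonincreasing in $a$, and
\begin{equation}\label{eq:loglip}
\rate_{a'}(N)\le N^{C(a-a')}\rate_a(N)\quad\text{for }0\le a'\le a\le1 .
\end{equation}
Using $1\le\log N\le\sqrt N$, one checks that
\begin{equation}\label{eq:rbounds}
N^{-\min\{a,1/3\}}\le r_a(N)\le N^{-a/(2dT)}.
\end{equation}
For $a>0$ put $h_a:=r_a(N)^{1/a}$. Then $h_a\in[1/N,N^{-1/(2dT)}]$. The quantity $Nh_a^{d(T-1)}$ equals $r_a^{-2}$, $r_a^{-2}\log N$ and $r_a^{-d}$ for $d=1$, $d=2$ and $d\ge3$, respectively. Since $R_s$ is decreasing, it follows that
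\begin{equation}\label{eq:balance}
R_1(Nh_a^{dt})\le Cr_a(N)\quad\text{for }0\le t\le T-1 .
\end{equation}
Also $R_s(n/2)\le\sqrt2R_s(n)$, so rounding a mesh down to a dyadic number only affects constants.

For $\beta\in(0,1]$ and $q,q'\in\Prob(Q)$, let $\W^{(\beta)}(q,q')$ be the optimal transport cost for the metric $|x-y|^\beta$. Jensen's inequality gives $\W^{(\beta)}\le\W^\beta$. Kantorovich duality gives
\[\|q-q'\|_s\le\min\{\W(q,q'),2s\},\qquad \W(q,q')\le\sqrt d\,\|q-q'\|_1 .\]
Here and in Sections \ref{sec:upper}, \ref{sec:as} and \ref{sec:markov}, $\|\cdot\|_1$ is the norm $\|\cdot\|_s$ with $s=1$.

\begin{lemma}\label{lem:scales}
For $\beta\in(0,1)$ we have $\W^{(\beta)}(q,q')\le2\sqrt d\sum_{s\le1}s^{\beta-1}\|q-q'\|_s$.
\end{lemma}
\begin{proof}
Let $|f(x)-f(y)|\le|x-y|^\beta$ and put $f^s(x):=\inf_y\{f(y)+s^{\beta-1}|x-y|\}$. Then $\Lip(f^s)\le s^{\beta-1}$ and $0\le f-f^s\le s^\beta$. Hence $f=f^1+\sum_{s<1}(f^s-f^{2s})$ uniformly. The function $f^1$ is $1$-Lipschitz, and $(f^s-f^{2s})/(2s^{\beta-1})$ is $1$-Lipschitz and bounded by $s$. Integrate against $q-q'$ and use duality.
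\end{proof}

The next lemma is proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:noise}
There is $C_0=C_0(d)$ with the following property. Let $\widehat\mu^N$ be the empirical measure of $N$ observations from any $\mu\in\Prob(Q^T)$, let $\G$ be a partition of $Q^t$ into $M$ sets, and let $s\in(0,1]$. Then
\[E\big[\Delta_{\G,s}(\mu,\widehat\mu^N)\big]\le C_0R_s(N/M).\]
\end{lemma}

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:dev}}\label{sec:upper}

We bound $\AW(\mu,\nu)$ for an arbitrary $\nu$ in terms of $\lambda(\nu)$ and $a(\nu)$, and then compare $\est$ with the rounded law $\bar\mu:=\varphi_\#\mu$. Put $\beta_t:=\alpha^{T-1-t}$.

\begin{lemma}\label{lem:prop}
For $\mu\in\mathcal H(\alpha,L)$ and any $\nu\in\Prob(Q^T)$,
\[\AW(\mu,\nu)\le C\sum_{t=0}^{T-1}e_t,\qquad e_t:=\int\W^{(\beta_t)}(\mu_{y_{1:t}},\nu_{y_{1:t}})\,\nu(dy).\]
\end{lemma}
\begin{proof}
Construct a bi-causal coupling step by step: given $(X_{1:t},Y_{1:t})$, draw $(X_{t+1},Y_{t+1})$ from a measurably chosen optimal coupling for $\W^{(\beta_t)}(\mu_{X_{1:t}},\nu_{Y_{1:t}})$. Let $A_0:=0$ and $A_t:=E|X_{1:t}-Y_{1:t}|^{\beta_{t-1}}$. Subadditivity and the triangle inequality give
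\[A_{t+1}\le E|X_{1:t}-Y_{1:t}|^{\beta_t}+E\,\W^{(\beta_t)}(\mu_{X_{1:t}},\mu_{Y_{1:t}})+e_t .\]
The first term is at most $CA_t$, since $\beta_t\ge\beta_{t-1}$ and $Q^t$ is bounded. So is the second, since $\W^{(\beta_t)}(\mu_x,\mu_y)\le(L|x-y|^\alpha)^{\beta_t}$ and $\alpha\beta_t=\beta_{t-1}$. Iterate, and note that $\AW(\mu,\nu)\le A_T$.
\end{proof}

\begin{lemma}\label{lem:cells}
For all $\mu,\nu$, every finite partition $\G$ of $Q^t$ and every $s\in(0,1]$,
\[s\sum_{G\in\G}|\mu(G)-\nu(G)|\le\Delta_{\G,s}(\mu,\nu),\qquad\sum_{G\in\G}\nu(G)\|\mu_G-\nu_G\|_s\le2\Delta_{\G,s}(\mu,\nu).\]
\end{lemma}
\begin{proof}
For the first bound, test with $f=\pm s$. The second follows from the first, from $\|\mu_G\|_s=s$, and from
\[\nu(G)(\mu_G-\nu_G)=\big(\mu(G)\mu_G-\nu(G)\nu_G\big)+(\nu(G)-\mu(G))\mu_G.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:round}
Let $\mu,\nu\in\Prob(Q^T)$ be arbitrary and $(t,h,s)\in I_N$.
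\begin{enumerate}[(i)]
\item $\osc_{t,h}(\bar\mu)\le\osc_{t,h}(\mu)+\sqrt d\,h_0$.
\item $\Delta_{t,h,s}(\mu,\nu)\le CR_s(Nh^{dt})+s(\lambda(\nu)+\lambda(\bar\mu))$.
\item $P[\lambda(\bar\mu)\ge CN^{-1/3}+\varepsilon]\le\exp(-N\varepsilon^2/2)$ for all $\varepsilon>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Rounding preserves the cubes of $\Phi_t^h$ and moves points of $Q$ by at most $\sqrt d\,h_0/2$. The kernel of $\bar\mu$ at the center of $G_0\in\Phi_t^{h_0}$ is the rounding of $\mu_{G_0}$, and $\bar\mu_G$ is the rounding of $\mu_G$ for $G\in\Phi_t^h$. For $G_0\subset G$, convexity gives $\mu(G_0)\W(\mu_{G_0},\mu_G)\le\int_{G_0}\W(\mu_x,\mu_G)\,d\mu$. Sum over $G_0$.

(ii) We have $\Delta_{t,h,s}(\mu,\bar\mu)\le\sqrt d\,h_0$ and $h_0\le R_s(N)\le R_s(Nh^{dt})$. Apply the triangle inequality along $\mu,\bar\mu,\bar\mu^N,\nu$ and the definition of $\lambda$.

(iii) The measure $\bar\mu^N$ is the empirical measure of $\bar\mu$. Replacing one observation changes $s^{-1}\Delta_{t,h,s}(\bar\mu,\bar\mu^N)$ by at most $2/N$. Lemma \ref{lem:noise}, McDiarmid's inequality and a union bound give $P[\lambda(\bar\mu)\ge u]\le|I_N|\exp(-Nu^2/2)$ for $u>0$. Take $u=(2\log|I_N|/N)^{1/2}+\varepsilon$ and use $|I_N|\le T(2+\log_2N)^2$.
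\end{proof}

\begin{lemma}\label{lem:key}
Let $\mu\in\mathcal H(\alpha,L)$ and $\nu\in\Prob(Q^T)$. Put $a:=\min\{\alpha,a(\nu)\}$ and $\zeta:=\lambda(\nu)+\lambda(\bar\mu)$. Then
\[\AW(\mu,\nu)\le C(\pen(a)+\zeta),\]
where $C$ does not depend on $a$.
\end{lemma}
\begin{proof}
As $\pen(0)=1$, we may assume $a>0$. Fix $t$ and write $E(s):=\int\|\mu_{y_{1:t}}-\nu_{y_{1:t}}\|_s\,\nu(dy)$. For $y\in G\in\Phi_t^h$,
\[\|\mu_y-\nu_y\|_s\le\W(\mu_y,\mu_G)+\|\mu_G-\nu_G\|_s+\W(\nu_G,\nu_y),\]
and $\W(\mu_y,\mu_G)\le Ch^\alpha$ by convexity. Lemmas \ref{lem:cells} and \ref{lem:round}(ii) and the definition of $a(\nu)$ now give
\begin{equation}\label{eq:Es}
E(s)\le C\big(h^a+R_s(Nh^{dt})\big)+2s\zeta
\end{equation}
for every dyadic $s\in[h_0,1]$ and, after rounding, every real $h\in[1/N,N^{-1/(2dT)}]$. For $t=0$ the term $h^a$ is absent and $h$ plays no role. We may choose $h$ separately for each $s$.

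Let $\beta:=\beta_t$ and $p:=N^{-a/(d(t+a))}\ge1/N$. We claim that
\begin{equation}\label{eq:et}
e_t\le C\big(p^\beta+r_a(N)+\zeta\big).
\end{equation}
If $\beta=1$, then $e_t\le\sqrt d\,E(1)$, and the claim follows from \eqref{eq:Es} with $h=h_a$ and \eqref{eq:balance}.

Let $\beta<1$, so that $t\le T-2$. By Lemma \ref{lem:scales}, $e_t\le C\sum_{s\le1}s^{\beta-1}E(s)$. Since $E(s)\le2s$, the scales $s\le p$ contribute at most $Cp^\beta$. The terms $2s\zeta$ in \eqref{eq:Es} contribute at most $C\zeta$. It remains to bound
\[S:=\sum_{p<s\le1}s^{\beta-1}\big(h^a+R_s(Nh^{dt})\big)\]
for a suitable choice of $h=h(s)$.

\begin{enumerate}[(a)]
\item Let $d\ge2$. For $t\ge1$ take $h=N^{-1/(d(t+a))}$, which is admissible and satisfies $h^a=p$. For all $t\ge0$ we then have $Nh^{dt}=p^{-d}$. Hence
\[S\le Cp^\beta\sum_{s>p}(s/p)^{\beta-1}\sqrt{\log(e+s^2/p^2)}\le Cp^\beta.\]

\item Let $d=1$ and $\gamma:=a/(2a+t)$. For $t\ge1$ take $h=(s/N)^{1/(2a+t)}$. For $p<s\le1$ this lies between $N^{-1/(a+t)}$ and $N^{-1/(T+1)}$, so it is admissible, and $h^a=R_s(Nh^t)=(s/N)^\gamma$. For $t=0$ we also have $R_s(N)=(s/N)^\gamma$. As $(p/N)^\gamma=p$, we obtain
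\[S\le2p^\beta\sum_{p<s\le1}(s/p)^{\beta-1+\gamma}.\]
Put $\eta:=1/(4T+4)$. If $\beta-1+\gamma\le-\eta$, then $S\le Cp^\beta$. Otherwise we increase the exponent by $2\eta$, so that it exceeds $\eta$. The geometric sum is then dominated by its term $s=1$, and $S\le Cp^{1-\gamma-2\eta}$. Since $t\le T-2$,
\[1-\gamma-\frac{a+t}{2a+T-1}=\frac{a+t}{2a+t}\cdot\frac{T-1-t}{2a+T-1}\ge\frac1{2(T+1)}=2\eta .\]
Therefore $p^{1-\gamma-2\eta}\le p^{(a+t)/(2a+T-1)}=r_a(N)$.
\end{enumerate}
This proves \eqref{eq:et}.

It remains to compare with $\pen(a)$. Since $\beta\ge a^{T-1-t}$, we have $p^\beta\le N^{-a^{T-t}/(d(t+a))}$. For $t\ge1$ this is a term of \eqref{eq:rate}, and for $t=0$ it is smaller than the term $t=1$. So $p^\beta+r_a(N)\le2\rate_a(N)$. On the other hand, $\beta\ge\alpha^{T-1}$ and \eqref{eq:rbounds} give
\[p^\beta+r_a(N)\le2N^{-ca}\le C(1+a\log N)^{-1}.\]
Thus $e_t\le C(\pen(a)+\zeta)$, and Lemma \ref{lem:prop} finishes the proof.
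\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:dev}]
By Assumption \ref{ass} and Lemma \ref{lem:round}(i), $\osc_{t,h}(\bar\mu)\le C_1h^\alpha$ for all dyadic $h\ge h_0$, with a constant $C_1$. For $h\le N^{-1/(2dT)}$ we have $h^{-K/\log N}\ge e^{K/(2dT)}$, which exceeds $C_1$ for a suitable constant $K$. Hence $a(\bar\mu)\ge(\alpha-K/\log N)_+$, and \eqref{eq:loglip} yields $\pen(a(\bar\mu))\le C\rate_\alpha(N)$.

The law $\bar\mu$ is a competitor in Definition \ref{def:est}, so
\begin{equation}\label{eq:basic}
\lambda(\est)+\pen(a(\est))\le\lambda(\bar\mu)+\pen(a(\bar\mu))+1/N .
\end{equation}
Apply Lemma \ref{lem:key} to $\nu=\est$, using $\pen(a)\le\pen(\alpha)+\pen(a(\est))$. This gives
\[\AW(\mu,\est)\le C\big(\rate_\alpha(N)+\lambda(\bar\mu)\big).\]
As $\rate_\alpha(N)\ge N^{-1/3}$, Lemma \ref{lem:round}(iii) implies Theorem \ref{thm:dev}. Integrating over $\varepsilon$ gives Theorem \ref{thm:upper}.
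\end{proof}

\section{Proof of Theorem \ref{thm:as}}\label{sec:as}

Now $\mu$ is arbitrary.

\begin{lemma}\label{lem:approx}
For $0\le t\le T-1$ and $\eta>0$ there is a Lipschitz map $k\colon Q^t\to\Prob(Q)$ with $\int\W(\mu_x,k(x))\,d\mu\le\eta$. It satisfies
\begin{equation}\label{eq:approx}
\sum_{G\in\Phi_t^h}\mu(G)\sup_{y\in G}\W(\mu_G,k(y))\le\eta+C\Lip(k)h .
\end{equation}
In particular, $\osc_{t,h}(\mu)\to0$ as $h\to0$.
\end{lemma}
\begin{proof}
Since $\Prob(Q)$ is compact, $x\mapsto\mu_x$ is uniformly close to a map $\sum_i1_{A_i}q_i$ with finitely many values. Replace the indicators by nonnegative Lipschitz functions that sum to one and are close to them in $L^1(\mu)$. This gives $k$. Inequality \eqref{eq:approx} follows from $\mu(G)\W(\mu_G,k(y))\le\int_G\W(\mu_x,k(y))\,\mu(dx)$. The triangle inequality then gives $\osc_{t,h}(\mu)\le2\eta+C\Lip(k)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
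By Lemma \ref{lem:round}(iii) and Borel--Cantelli, $\lambda(\bar\mu)\to0$ almost surely. We work on this event and write $\nu=\est$.
\begin{enumerate}[(a)]
\item By Lemmas \ref{lem:round}(i) and \ref{lem:approx}, $\osc_{t,h}(\bar\mu)\to0$ uniformly over dyadic $h\in[h_0,N^{-1/(2dT)}]$. On this range $h^{K/\log N}\ge e^{-2K}$. So for every fixed $K$ we eventually have $a(\bar\mu)\ge K/\log N$, and hence $\pen(a(\bar\mu))\to0$. By \eqref{eq:basic}, $\lambda(\nu)\to0$ and $\pen(a(\nu))\to0$.

By \eqref{eq:rbounds}, $\pen(a)\ge N^{-a}$. Thus $N^{-a(\nu)}\to0$, and \eqref{eq:rbounds} gives $r_{a(\nu)}(N)\to0$. Let $h$ be $h_{a(\nu)}$ rounded down to a dyadic number. The definition of $a(\nu)$, Lemma \ref{lem:round}(ii) and \eqref{eq:balance} show that for every $t$,
\[h\to0,\qquad\osc_{t,h}(\nu)\to0,\qquad\Delta_{t,h,1}(\mu,\nu)\to0 .\]

\item Fix $t$ and $\eta$, and take $k$ from Lemma \ref{lem:approx}. Compare $\nu_y$ successively with $\nu_G$, $\mu_G$ and $k(y)$, where $y\in G\in\Phi_t^h$. Both parts of Lemma \ref{lem:cells}, together with \eqref{eq:approx}, give
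\[\int\W(\nu_y,k(y))\,d\nu\le\osc_{t,h}(\nu)+3\sqrt d\,\Delta_{t,h,1}(\mu,\nu)+\eta+C\Lip(k)h=\eta+o(1).\]

\item Let $D_t$ be the adapted Wasserstein distance between the laws of the first $t$ coordinates under $\mu$ and $\nu$, with $D_0=0$. Extend a bi-causal coupling up to time $t$ by optimal couplings of the kernels. Comparing $\mu_x$ successively with $k(x)$, $k(y)$ and $\nu_y$, we obtain
\[D_{t+1}\le(1+\Lip(k))D_t+2\eta+o(1).\]
So $D_t\to0$ implies $\limsup_ND_{t+1}\le2\eta$ for every $\eta>0$. By induction $D_T\to0$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The minimax risk is nonincreasing in $N$, so it suffices to treat large $N$. We write $\Ham$ for the Hamming distance, $\TV(q,q'):=\sup_A|q(A)-q'(A)|$, and $\e$ for the first unit vector of $\mathbb R^d$. The \emph{affinity} of two laws with densities $f,g$ is $\int\sqrt{fg}$.

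\begin{lemma}\label{lem:assouad}
Let $(\mu^\theta)_{\theta\in\{\pm1\}^I}$, with $I$ finite, be laws such that changing one sign gives affinity at least $1-A/N$, where $N\ge2A$. Then there are random $\theta,\theta'$, each uniform on $\{\pm1\}^I$, such that $P[\theta_i\ne\theta_i']\ge e^{-4A}/4$ for all $i$, and every estimator satisfies
\[\max_\vartheta E_\vartheta\big[\AW(\mu^\vartheta,\nu^N)\big]\ge\tfrac12E\big[\AW(\mu^\theta,\mu^{\theta'})\big].\]
The same holds with $\W$ in place of $\AW$.
\end{lemma}
\begin{proof}
Draw $\theta$ uniformly, then $N$ observations from $\mu^\theta$, and then $\theta'$ from the posterior, independently of $\theta$ given the observations. The pairs $(\theta,\nu^N)$ and $(\theta',\nu^N)$ have the same law, so the displayed bound is the triangle inequality.

If $\pi$ is the posterior probability of $\theta_i=1$, then
\[P[\theta_i\ne\theta'_i]=E[2\pi(1-\pi)]\ge E[\min\{\pi,1-\pi\}].\]
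The right side is at least half the average of $\int\min\{f,g\}$ over the pairs $f,g$ of $N$-sample densities that differ only in the $i$-th sign. Cauchy--Schwarz gives $\int\min\{f,g\}\ge\frac12(\int\sqrt{fg})^2\ge\frac12(1-A/N)^{2N}\ge\frac12e^{-4A}$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Gamma\subset Q^t$ be a finite set with mutual distances at least $h$. Let $(q_x)_{x\in\Gamma}$ be laws on $Q$ with mutual $\W$-distances at most $Lh^\alpha/4$. Then $x\mapsto q_x$ extends to an $\alpha$-H\"older map on $Q^t$ with constant $L$.
\end{lemma}
\begin{proof}
Let $q_*$ be one of the $q_x$ and put $\chi_x(y):=(1-2|y-x|/h)_+$. At each $y$ at most one $\chi_x$ is nonzero. Define $k(y):=q_*+\sum_x\chi_x(y)(q_x-q_*)$. By duality,
\[\W(k(y),k(y'))\le\frac{Lh^\alpha}4\sum_x|\chi_x(y)-\chi_x(y')|\le Lh^\alpha\min\Big\{1,\frac{|y-y'|}h\Big\}\le L|y-y'|^\alpha.\qedhere\]
\end{proof}

\subsection{Labels}
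Let $m:=\lceil16\log N\rceil$. By Hoeffding's inequality, a Hamming ball of radius $m/4$ in $\{0,1\}^m$ has at most $2^me^{-m/8}$ elements. A greedy choice therefore yields at least $e^{m/8}\ge N^2$ words at mutual distance at least $m/4$. (This is the Gilbert--Varshamov bound.)

Given a set with at most $N^2$ elements, assign a different such word $b(x)$ to each element $x$. For $0<\delta\le1/(8m)$ define the \emph{label}
\[\Lambda_x^\delta:=\frac1m\sum_{i=0}^{m-1}\delta_{(\frac34+\frac i{4m}+\delta b_i(x))\e}.\]
All possible atoms are at mutual distance at least $\delta$, and at distance at least $1/4$ from $[0,\frac12]^d$. Moreover,
\begin{equation}\label{eq:label}
\W(\Lambda^\delta_x,\Lambda^\delta_y)\le\delta,\qquad\TV(\Lambda^\delta_x,\Lambda^\delta_y)\ge\tfrac14\quad\text{for }x\ne y .
\end{equation}

Both constructions below start in the same way. Put $\ell:=\min\{L,1\}$. Choose $t\ge1$ and $h$ with $1/h\in\mathbb N$, and set $\delta:=\ell h^\alpha/4$. Choose laws $P_w$ on $[0,\frac12]^d$, indexed by sign vectors $w$, with mutual $\W$-distances at most $\delta$. The parameter is $\theta=(\theta_x)_{x\in\Gamma}$, with one sign vector for each point of
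\[\Gamma:=\{h,2h,\dots,1\}^{dt},\qquad M:=|\Gamma|=h^{-dt}.\]
Under $\mu^\theta$ the past $X_{1:t}$ is uniform on $\Gamma$, so the first $t$ kernels are constant. Given $X_{1:t}=x$, the variable $X_{t+1}$ has law
\begin{equation}\label{eq:family}
q_x^\theta:=\tfrac12P_{\theta_x}+\tfrac12\Lambda_x^\delta .
\end{equation}
By \eqref{eq:label} and Lemma \ref{lem:extend}, this kernel has an extension to $Q^t$ that satisfies Assumption \ref{ass}. In both constructions $M\le CN$ and $\delta$ is polynomially small in $N$, so the labels exist for large $N$.

\subsection{The terms $N^{-\alpha^{T-t}/(d(t+\alpha))}$}\label{sec:famA}
Fix $1\le t\le T-1$ and take $h:=1/\lceil N^{1/(d(t+\alpha))}\rceil$. Let $z_1,\dots,z_K$ be the points of $(2\delta\mathbb Z)^d\cap[0,\frac14]^d$, and put
\[P_w:=\frac1K\sum_{k=1}^K\delta_{z_k+\delta1_{\{w_k=1\}}\e},\qquad w\in\{\pm1\}^K .\]
We have $(8\delta)^{-d}\le K\le CN$, and hence $MK\ge2^{-d}N$. Let $Z$ be the set of all possible values of $X_{t+1}$, over all $\theta$. Its points are at mutual distance at least $\delta$, and $|Z|\le2K+2m\le N^2$.

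The later coordinates do not depend on $\theta$ and serve to amplify differences in $X_{t+1}$. Put
\[\delta_1:=\delta,\qquad\delta_{j+1}:=\ell\delta_j^\alpha/4,\qquad\varepsilon:=\delta_{T-t}\asymp N^{-\alpha^{T-t}/(d(t+\alpha))}.\]
For large $N$, all of $\delta_1,\dots,\delta_{T-t}$ are at most $1/(8m)$. If $t+2\le T$, let $X_{t+2}$ have law $\Lambda_z^{\delta_2}$ given that $X_{t+1}=z\in Z$. Lemma \ref{lem:extend} extends this kernel to all $z\in Q$. For $t+2\le j<T$ let
\[X_{j+1}:=\tfrac\ell4\operatorname{dist}\big(X_j\cdot\e,\tfrac1{4m}\mathbb Z\big)^\alpha\,\e .\]
These kernels are $\alpha$-H\"older with constant $L$, so $\mu^\theta\in\mathcal H(\alpha,L)$. If $X_{t+2}=(\frac34+\frac i{4m}+\delta_2b)\e$ with $b\in\{0,1\}$, then $X_{t+j}=\delta_jb\,\e$ for $3\le j\le T-t$.

\begin{lemma}\label{lem:sepA}
We have $\displaystyle\AW(\mu^\theta,\mu^{\theta'})\ge\frac{\varepsilon}{32}\cdot\frac{\Ham(\theta,\theta')}{MK}$.
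\end{lemma}
\begin{proof}
Let $(X,Y)$ be a bi-causal coupling. We first show that
\begin{equation}\label{eq:amplify}
E|X-Y|\ge\tfrac\varepsilon4\,P[X_{t+1}\ne Y_{t+1}].
\end{equation}
For $t=T-1$ this holds because $Z$ is $\delta$-separated and $\varepsilon=\delta$. Let $t\le T-2$. Condition on both paths up to time $t+1$, and suppose that $X_{t+1}\ne Y_{t+1}$. By bi-causality and \eqref{eq:label}, $X_{t+2}\ne Y_{t+2}$ with conditional probability at least $1/4$. On that event, either the indices $i$ differ, and then $|X_{t+2}-Y_{t+2}|\ge1/(8m)\ge\varepsilon$, or only the bits $b$ differ, and then $|X_T-Y_T|=\varepsilon$. This proves \eqref{eq:amplify}.

Next condition on $X_{1:t}=x$ and $Y_{1:t}=y$. By bi-causality, $X_{t+1}\ne Y_{t+1}$ with conditional probability at least $\TV(q^\theta_x,q^{\theta'}_y)$. This is at least $1/8$ if $x\ne y$, because of the labels. It equals $\Ham(\theta_x,\theta'_x)/(2K)$ if $x=y$. In both cases it is at least $\Ham(\theta_x,\theta'_x)/(8K)$. Average over $x$, which is uniform on $\Gamma$.
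\end{proof}

Changing one sign alters $\mu^\theta$ only on a set of mass $1/(2MK)\le2^d/N$. So Lemma \ref{lem:assouad} applies with $A=2^d$. Together with Lemma \ref{lem:sepA}, it shows that the minimax risk is at least $c\varepsilon$. For $d\ge3$ the term $r_\alpha(N)$ is the case $t=T-1$, so Theorem \ref{thm:lower} is proved in these dimensions.

\subsection{The term $r_\alpha(N)$ for $d\le2$}\label{sec:famB}
Take $t:=T-1$, $h:=1/\lceil1/h_\alpha\rceil$ and $n:=N/M$. Then $\delta\asymp r_\alpha(N)$. Moreover, $n\asymp\delta^{-2}$ for $d=1$ and $n\asymp\delta^{-2}\log N$ for $d=2$. Let
\[\psi_k(y):=\prod_{i=1}^d\sqrt2\cos(\pi k_iy_i),\qquad k\in J:=\{1,\dots,\lfloor n^{1/4}\rfloor\}^d .\]
The sum $\sum_{k\in J}|k|^{-2}$ is of order $1$ for $d=1$ and of order $\log N$ for $d=2$. In both cases
\[\varrho:=\Big(\frac1n\sum_{k\in J}|k|^{-2}\Big)^{1/2}\asymp\delta .\]
Fix a constant $\kappa\in(0,1/4]$ with $\kappa\varrho\le\delta$. For $w\in\{\pm1\}^J$ set
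\[f_w:=1+\frac\kappa{\sqrt n}\sum_{k\in J}w_k\psi_k,\qquad u_w:=\frac\kappa{\sqrt n}\sum_{k\in J}\frac{w_k\psi_k}{\pi^2|k|^2}.\]
As $|\psi_k|\le2$ and $|J|\le\sqrt n$, the function $f_w$ is a probability density on $Q$ with $f_w\ge1/2$. For $u:=u_w-u_{w'}$ and Lipschitz $v$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_Qv\,(f_w-f_{w'})=\int_Q\nabla v\cdot\nabla u .
\end{equation}
There is no boundary term, because the normal derivative of $u$ vanishes. The gradients $\nabla\psi_k$ are orthogonal with $\|\nabla\psi_k\|_{L^2}=\pi|k|$. Hence $\W(f_w,f_{w'})\le\|\nabla u\|_{L^2}\le2\kappa\varrho/\pi$.

Let $P_w$ be the image of $f_w$ under $y\mapsto y/2$. Then $\W(P_w,P_{w'})=\frac12\W(f_w,f_{w'})\le\delta$, so \eqref{eq:family} defines laws $\mu^\theta\in\mathcal H(\alpha,L)$.

If $x\ne y$, then $q_x^\theta$ puts mass at least $1/8$ on atoms at distance at least $\delta$ from the support of $q_y^{\theta'}$. So $\W(q_x^\theta,q_y^{\theta'})\ge\delta/8$. If $x=y$, this distance equals $\frac12\W(P_{\theta_x},P_{\theta'_x})$ by duality. In both cases it is at least $\frac18\W(P_{\theta_x},P_{\theta'_x})$. Conditioning a bi-causal coupling on the two pasts, we get
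\begin{equation}\label{eq:sepB}
\AW(\mu^\theta,\mu^{\theta'})\ge\frac1{16M}\sum_{x\in\Gamma}\W(f_{\theta_x},f_{\theta'_x}).
\end{equation}

If $w$ and $w'$ differ in one sign, then $\int(\sqrt{f_w}-\sqrt{f_{w'}})^2\le\frac12\int(f_w-f_{w'})^2=2\kappa^2/n$. So changing one sign of $\theta$ gives affinity at least $1-\kappa^2/(2Mn)\ge1-1/N$. Let $\theta,\theta'$ be as in Lemma \ref{lem:assouad} with $A=1$. Fix $x\in\Gamma$ and put $u:=u_{\theta_x}-u_{\theta'_x}$. By orthogonality,
\[E\|\nabla u\|_{L^2}^2=\frac{4\kappa^2}{\pi^2n}\sum_{k\in J}\frac{P[\theta_{x,k}\ne\theta'_{x,k}]}{|k|^2}\ge c\varrho^2 .\]
Each of $\theta_x$ and $\theta'_x$ consists of independent symmetric signs, and $|\nabla\psi_k|\le2\pi|k|$. Khintchine's inequality, applied at each point of $Q$, therefore gives $E\|\nabla u\|_{L^4}^4\le C\varrho^4$. By \eqref{eq:parts} and Lemma \ref{lem:trunc} below, for every $\tau>0$,
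\[C\tau\,E\big[\W(f_{\theta_x},f_{\theta'_x})\big]\ge c\varrho^2-C\varrho^4/\tau^2 .\]
Taking $\tau$ to be a large constant multiple of $\varrho$ gives $E[\W(f_{\theta_x},f_{\theta'_x})]\ge c\varrho$. By \eqref{eq:sepB} and Lemma \ref{lem:assouad}, the minimax risk is at least $c\varrho\asymp r_\alpha(N)$. This completes the proof of Theorem \ref{thm:lower}.\qed

\section{Markov processes}\label{sec:markov}

Let $\mathcal H^{\mathrm M}(\alpha,L)$ be the set of laws that satisfy Assumption \ref{ass} with kernels depending only on the last coordinate. The family of Section \ref{sec:famA} with $t=1$ lies in this set. So for $\alpha<1$ even Markov processes cannot be learned faster than $N^{-\alpha^{T-1}/(d(1+\alpha))}$.

For $\alpha=1$, in contrast, \cite[Theorem 6.1]{BBBW} gives a rate that does not depend on $T$. Its sharp form is as follows. Let $r^{\mathrm M}(N)$ be $N^{-1/3}$, $(\log N/N)^{1/4}$ and $N^{-1/(2d)}$ for $d=1$, $d=2$ and $d\ge3$, respectively.

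\begin{theorem}[Markov]\label{thm:markov}
We have $\displaystyle\inf_{\nu^N}\sup_{\mu\in\mathcal H^{\mathrm M}(1,L)}E\big[\AW(\mu,\nu^N)\big]\asymp r^{\mathrm M}(N)$.
\end{theorem}
\begin{proof}
Note that $r^{\mathrm M}$ is $\rate_1$ for two periods. For the lower bound, place the two-period families of Section \ref{sec:lower} at the last two times and set all earlier coordinates to zero.

For the upper bound we use the estimator of \cite[Section 6]{BBBW} with a different mesh. Let $h$ be the largest dyadic number not exceeding $r^{\mathrm M}(N)$, and round the observations to the centers of $\Phi_1^h$. Let $\nu$ be the Markov chain whose initial law and transition probabilities are the empirical ones of the rounded data. By induction on $t$, the law of $(Y_t,Y_{t+1})$ under $\nu$ is the corresponding rounded empirical law.

Let $\G_t:=\{Q^{t-1}\times F:F\in\Phi_1^h\}$ for $t\ge1$, and let $\G_0$ be trivial. Then $\Delta_{\G_t,1}(\nu,\widehat\mu^N)\le\sqrt d\,h$. On each set of $\G_t$ the kernel of $\nu$ is almost surely constant and that of $\mu$ varies by at most $Ch$. Lemmas \ref{lem:prop} and \ref{lem:cells} give
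\[\AW(\mu,\nu)\le Ch+C\sum_{t=0}^{T-1}\Delta_{\G_t,1}(\mu,\widehat\mu^N).\]
By Lemma \ref{lem:noise}, the expectation is at most $C(h+R_1(Nh^d))$. By \eqref{eq:balance} for two periods, this is at most $Cr^{\mathrm M}(N)$.
\end{proof}

The same argument with $\G_t=\Phi_t^h$ shows that the adapted empirical measure with dyadic mesh $h\asymp r_1(N)$ attains $\rate_1(N)$ on $\mathcal H(1,L)$.

\begin{remark}\label{rem:BE}
Take $\alpha=1$ and $t=T-1$ in Section \ref{sec:famA}. All $\mu^\theta$ then live on one $\delta$-separated subset of $Q^T$, so
\[\W(\mu^\theta,\mu^{\theta'})\ge\delta\TV(\mu^\theta,\mu^{\theta'})=\delta\Ham(\theta,\theta')/(2MK).\]
By Lemma \ref{lem:assouad}, the lower bound $cN^{-1/(dT)}$ holds even in the ordinary Wasserstein distance. As in the last proof, $cN^{-1/(2d)}$ is then a lower bound in $\W$ over $\mathcal H^{\mathrm M}(1,L)$. For chains with $d\ge3$ this matches the upper bound of \cite{BE}. It includes the case of two nodes of dimension three, which is singled out there as open.
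\end{remark}

\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Let $(\psi_k)_{k\in\mathbb N_0^d}$ be the orthonormal cosine basis of $L^2(Q)$, so that $|\psi_k|^2\le2^d$. Let $f=\sum_k\hat f_k\psi_k$ be $1$-Lipschitz with $|f|\le s$. Then
\[\sum_k(|k|^2+s^{-2})\hat f_k^2=\pi^{-2}\|\nabla f\|_{L^2}^2+s^{-2}\|f\|_{L^2}^2\le2 .\]
Extend $f$ to $\mathbb R^d$ by reflection and convolve with the centered Gaussian of covariance $2u\,\mathrm{Id}$. The result is $\sum_ke^{-\pi^2|k|^2u}\hat f_k\psi_k$, and it differs from $f$ by at most $\sqrt{2du}$. By Cauchy--Schwarz, every finite signed measure $\sigma$ on $Q$ satisfies
\[\|\sigma\|_s\le\sqrt{2du}\,|\sigma|(Q)+\Big(2\sum_k\frac{e^{-2\pi^2|k|^2u}}{|k|^2+s^{-2}}\Big(\int\psi_k\,d\sigma\Big)^2\Big)^{1/2}.\]
Apply this to $\sigma_G:=\widehat\mu^N(G)\widehat\mu^N_G-\mu(G)\mu_G$. We have $E|\sigma_G|(Q)\le2\mu(G)$. Also $\int\psi_k\,d\sigma_G$ is a centered average of $N$ i.i.d.\ variables, so its second moment is at most $2^d\mu(G)/N$. Put $n:=N/M$. Since $\sum_G\sqrt{\mu(G)}\le\sqrt M$, Jensen's inequality yields
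\[E\big[\Delta_{\G,s}(\mu,\widehat\mu^N)\big]\le2\sqrt{2du}+\Big(\frac{2^{d+1}\Sigma(u)}n\Big)^{1/2},\qquad\Sigma(u):=\sum_k\frac{e^{-2\pi^2|k|^2u}}{|k|^2+s^{-2}} .\]
For $u\le1$, comparison with an integral bounds $\Sigma(u)$ by $3s$ if $d=1$, by $C\log(e+s^2/u)$ if $d=2$, and by $Cu^{1-d/2}$ if $d\ge3$. Here $C$ depends only on $d$.

For $d=1$ let $u\to0$. For $d\ge2$ and $n\ge1$ take $u=n^{-2/d}$. For $d\ge2$ and $n<1$ use $\Delta_{\G,s}\le2\le2R_s(n)$.
\end{proof}

\begin{lemma}\label{lem:trunc}
For every smooth $u$ on $Q$ and $\tau>0$ there is $v$ with $\Lip(v)\le C\tau$ and
\[\int_Q\nabla v\cdot\nabla u\ge\|\nabla u\|_{L^2}^2-C\tau^{-2}\|\nabla u\|_{L^4}^4 ,\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Let $g$ be the Hardy--Littlewood maximal function of $|\nabla u|1_Q$. We use three standard facts: $|\nabla u|\le g$ almost everywhere; $\|g\|_{L^4}\le C\|\nabla u\|_{L^4}$; and, by \cite{BH},
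\[|u(x)-u(y)|\le C|x-y|(g(x)+g(y))\]
for all $x,y\in Q$ outside a null set. So, after removing that null set, $u$ is $2C\tau$-Lipschitz on $B:=\{x\in Q:g(x)\le\tau\}$. Let $v$ be an extension of $u|_B$ to $Q$ with the same Lipschitz constant. Then $\nabla v=\nabla u$ almost everywhere on $B$, and therefore
\[\|\nabla u\|_{L^2}^2-\int_Q\nabla v\cdot\nabla u\le\int_{Q\setminus B}\big(|\nabla u|^2+2C\tau|\nabla u|\big)\le C'\int_{Q\setminus B}g^2\le\frac{C'}{\tau^2}\|g\|_{L^4}^4 .\qedhere\]
\end{proof}

\end{document}
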